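\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{noitemsep,label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lat}{\mathscr{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Vpp}{V^{\mathrm{pp}}}
\newcommand{\trc}{\underline{\mathrm{Tr}}\,}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
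\newcommand{\dist}{\operatorname{dist}}

\title{Dirac cones in reduced Hartree--Fock graphene\\ at every lattice constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the first two bands of the reduced Hartree--Fock Hamiltonian of graphene form Dirac cones for every lattice constant $L>0$. This was known for small $L$ and, under a non-degeneracy assumption and an ionization condition, for large $L$. The proof rests on a criterion valid for all potentials with the full symmetry of the honeycomb lattice: the cones are present if and only if the Dirichlet ground state energies of two triangles are in the right order. In particular, their slope never vanishes. We also show that both hypotheses of the large $L$ theory always hold. On every vertex-transitive lattice, the hopping coefficients of the tight-binding approximation are positive and have the expected exponential size. For graphene at large $L$, with an arbitrary pseudo-potential, the Fermi level is at the tip of the cones and we compute the Fermi velocity to leading order, constant included.
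\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the lowest Bloch bands of a periodic Schr\"odinger operator $-\Delta+V$ on $L^2(\R^2)$, mainly when $V$ has the symmetries of the honeycomb lattice. In Wallace's discrete model of graphene~\cite{Wal}, two bands meet along cones, the \emph{Dirac points}, at the vertices of the Brillouin zone. For a continuous operator, symmetry produces a degenerate eigenvalue at these vertices, but two accidents may destroy the cone: its slope may vanish, or a third eigenvalue may join the first two. For $-\Delta+\lambda V$, under a condition on one Fourier coefficient of $V$, both accidents were excluded by Grushin~\cite{Gru} for small $\lambda$, and by Fefferman and Weinstein~\cite{FW} for $\lambda$ outside a closed countable set; see also Berkolaiko and Comech~\cite{BC}. Fefferman, Lee-Thorp and Weinstein~\cite{FLW} excluded them for deep, compactly supported wells. Intermediate values of the parameter are reached by analytic continuation, which says nothing about any given value. The recent work~\cite{HLL} on dielectric honeycombs has an exceptional set for the same reason.

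Cazalis~\cite{Caz} asked the same question for interacting electrons, described by the \emph{periodic reduced Hartree--Fock (rHF) model} with Coulomb interaction $|x|^{-1}$. The potential is then self-consistent and depends nonlinearly on the lattice constant $L$. He obtained a tight-binding expansion in the \emph{dissociation regime} $L\to\infty$, for a large class of potentials. He deduced that rHF graphene has Dirac points at the Fermi level for large $L$, under two hypotheses. The first is a lower bound on the hopping coefficient, without which the tight-binding term is not known to exceed the remainder. The second is an \emph{ionization condition}: the mean-field operator of one atom must have a negative eigenvalue. It can be enforced by an attractive pseudo-potential, but was left open for the pure Coulomb model. For small $L$ the cones exist and lie strictly above the Fermi level~\cite[Appendix A]{Caz}. For the other values of $L$, including the physical one, the cones were only observed numerically. We are not aware of later progress on these questions.

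We prove that, in the pure Coulomb model, \emph{the first two bands form Dirac points for every $L>0$}, and that the Fermi level is never above them. We also remove both hypotheses at large $L$, for every pseudo-potential considered in~\cite{Caz}. The tight-binding expansion becomes a true asymptotic formula, with a smaller remainder, and we find the exact asymptotics of the Fermi velocity. The closest result of the latter kind is~\cite{Caz2}, where the splitting in the diatomic Hartree model is determined up to a power of $L$. One question of~\cite{Caz} remains open. We do not locate the transition between the metal and the semi-metal, so we do not prove that the Fermi level is on the cones at the physical value of $L$.

Several earlier ideas enter the proofs. The decomposition under rotations is that of~\cite{Gru,FW,BC}. Unlike~\cite{FW}, we also require reflection symmetry. It reduces the problem to Dirichlet ground states on equilateral triangles, as in Lam\'e's classical computation for the free Laplacian. Helffer, Hoffmann-Ostenhof and Nadirashvili~\cite{HHN} used reflections to prove monotonicity of the first band of a periodic strip. Our comparison of the two triangles is an analogue, for $\sqrt{-\Delta}$, of the theorems of Baumgartner, Grosse and Martin~\cite{BGM} and of Baumgartner and Seiringer~\cite{BS}, which order energy levels by the sign of $\Delta V$ away from the nuclei. At large $L$ we fill all the wells but one, as in~\cite{HS,Out}, and we treat distant wells with the Birman--Schwinger operator, as in~\cite{KS}. The proof of the ionization condition is inspired by the binding of weak potentials in two dimensions~\cite{Sim76}.

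\subsection*{Organization of the paper}
The results are stated in Section~\ref{sec:results}. Section~\ref{sec:tb} contains the proof of the tight-binding expansion, Theorem~\ref{th:tb}. The criterion for Dirac points, Theorem~\ref{th:honey}, is proved in Section~\ref{sec:honey}. The two are combined in Section~\ref{sec:uniform} to give Theorem~\ref{th:uniform}. Section~\ref{sec:rhf} treats the rHF model, that is, Theorems~\ref{th:allL} and~\ref{th:largeL}. The result for all $L$ only uses Sections~\ref{sec:notation}, \ref{sec:honey} and~\ref{sec:allL}.

\section{Statement of the main results}\label{sec:results}

\subsection{Lattices}
Let $\lat\subset\R^2$ be a Bravais lattice with Wigner--Seitz cell $\Gamma$ and reciprocal lattice $\lat^*$. Let $\bR$ be a set of $N$ points, distinct modulo $\lat$, and put $\lat^\bR=\lat+\bR$. We assume that the group of isometries preserving $\lat^\bR$ acts transitively on it. We write $d_0<d_1$ for the two smallest distances between distinct sites, and $\mathcal O_1,\dots,\mathcal O_m$ for the orbits of the pairs of sites at distance $d_0$. The corresponding adjacency matrices are
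\[
B_l(k)_{r,r'}=\sum_{u\in\lat\,:\ \{r,r'+u\}\in\mathcal O_l}e^{ik\cdot u},\qquad r,r'\in\bR .
\]
At scale $L$, the set of sites is $X_L=L\lat^\bR$ and the cell is $\Gamma_L=L\Gamma$.

Potentials are real and locally in $L^p$ for some $p>1$. We fix $p\in(1,2)$, which is no restriction, and we define Schr\"odinger operators through their quadratic forms. If $H=-\Delta+V$ is periodic, $H(k)$ denotes its Bloch fiber. It acts on the space $L^2_k$ of functions such that $\psi(x+u)=e^{ik\cdot u}\psi(x)$ for all periods $u$, with the scalar product of one cell. Its eigenvalues are $\mu_1(k)\le\mu_2(k)\le\cdots$.

\subsection{Convergence to the tight-binding model}
We consider operators $H_L=-\Delta+V_L$, with bands $\mu_{j,L}$, in the following class.

\begin{hyp}\label{hyp}
\leavevmode
\begin{enumerate}
\item $V_L\in L^p_{\rm loc}(\R^2)$ is invariant under the isometries preserving $X_L$.
\item For every $\rho>0$, $\|V_L\one_{\dist(\cdot,X_L)\ge\rho L}\|_{L^\infty}\to0$ as $L\to\infty$.
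\item There are a site $r_0\in\lat^\bR$ and a potential $V\in L^p(\R^2)+L^\infty(\R^2)$, tending to zero at infinity, such that $\one_{B(0,d_0L/2)}V_L(Lr_0+\cdot)\to V$ in $L^p(\R^2)+L^\infty(\R^2)$.
\item The operator $-\Delta+V$ has a negative lowest eigenvalue $-\mu$.
\end{enumerate}
\end{hyp}

These conditions are implied by Assumptions 1--5 of~\cite{Caz}. They impose no sign and no decay rate on $V$. We denote by $v>0$ the normalized ground state of $-\Delta+V$, and by $\lambda_j(B)$ the $j$-th lowest eigenvalue of a Hermitian matrix $B$.

\begin{theo}[Tight-binding asymptotics]\label{th:tb}
Under Assumption~\ref{hyp}, there exist $E_L\to-\mu$ and positive numbers
\begin{equation}\label{eq:rate}
\boxed{t_{L,l}=e^{-\sqrt\mu\,d_0L+o(L)},\qquad l=1,\dots,m,}
\end{equation}
such that, uniformly in $k$ and for $1\le j\le N$,
\begin{equation}\label{eq:tb}
\boxed{\mu_{j,L}(k)=E_L+\lambda_j\Big(-\sum_{l=1}^m t_{L,l}B_l(Lk)\Big)+O\big(e^{-\sqrt\mu\,d_*L+o(L)}\big),}
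\end{equation}
where $d_*=\min(d_1,2d_0)$. Moreover, $\mu_{N+1,L}(k)\ge-\mu+c$ for some $c>0$, all $k$ and all large $L$.
\end{theo}

The main theorem of~\cite{Caz} is an expansion of the same form, with coefficients $\theta_{L,l}$ that are only bounded from above, and with $\min(d_1,(1+\delta)d_0)$, $\delta<1/2$, in place of $d_*$. Here the remainder is exponentially smaller than each hopping coefficient.

\subsection{The honeycomb lattice case}
Let $\lat=\Z\bu_1+\Z\bu_2$ with $\bu_1=(\frac{\sqrt3}2,\frac12)$ and $\bu_2=(\frac{\sqrt3}2,-\frac12)$, and let $\ba=(\frac1{\sqrt3},0)$, so that $3\ba=\bu_1+\bu_2$. The honeycomb lattice is $\lat^H=\lat+\{\ba,2\ba\}$. The origin is thus the center of a hexagon. We have $N=2$, $m=1$, $d_0=1/\sqrt3$ and $d_1=1$. The eigenvalues of $B_1(k)$ are $\pm|\Omega(k)|$, where
\[
\Omega(k)=1+e^{ik\cdot\bu_1}+e^{ik\cdot\bu_2}.
\]
The zeros of $\Omega$ are the points of $\pm\bK+\lat^*$, with $\bK=(0,4\pi/3)$, and $|\Omega(\bK+\kappa)|=\frac{\sqrt3}2|\kappa|+O(|\kappa|^2)$.

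A \emph{honeycomb potential} is here a real $V\in L^p_{\rm loc}(\R^2)$ invariant under all the isometries preserving $\lat^H$, reflections included. We say that \emph{the first two bands form a Dirac point}, with energy $E^D$ and velocity $v_F>0$, if $\mu_2(\bK)<\mu_3(\bK)$ and
\[
\mu_j(\bK+\kappa)=E^D+(-1)^jv_F|\kappa|+O(|\kappa|^2),\qquad j=1,2 .
\]
By symmetry, the same then holds at the six vertices of the Brillouin zone. These notions extend to any scale $L$ by dilation.

For $j=0,1,2$, let $T_j$ be the open equilateral triangle in the upper half-plane with base $[j\ba,(j+3)\ba]$. Its center is $j\ba+\bu_1$. Thus $T_0$ is centered on a hexagon and $T_1$ on a site. Let $\lambda_\circ$ and $\lambda_\bullet$ be the lowest Dirichlet eigenvalues of $-\Delta+V$ on $T_0$ and on $T_1$, respectively.

\begin{theo}[Dirac points]\label{th:honey}
Let $V$ be any honeycomb potential.
\begin{enumerate}
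\item We have $\mu_1(\bK)=\min(\lambda_\circ,\lambda_\bullet)$, and $\mu_1(k)<\mu_1(\bK)$ for all $k\notin\pm\bK+\lat^*$.
\item The first two bands form a Dirac point if and only if
\[
\boxed{\lambda_\bullet<\lambda_\circ .}
\]
In that case $E^D=\lambda_\bullet$, and $v_F$ is the positive integral~\eqref{eq:vF} below.
\item The inequality $\lambda_\bullet<\lambda_\circ$ holds whenever $\sqrt{-\Delta}\,V=n-Z\sum_{r\in\lat^H}\delta_r$, with $Z>0$ and $0\le n\in L^1_{\rm loc}(\R^2)$.
\end{enumerate}
\end{theo}

In (iii), $\sqrt{-\Delta}$ acts on periodic distributions through their Fourier series. The condition says that $V$ is the Coulomb potential of point nuclei, screened by an \emph{arbitrary} symmetric electronic density. In the dissociation regime we can describe the two bands on the whole Brillouin zone, with a purely relative error.

\begin{theo}[Uniform convergence to the Wallace model]\label{th:uniform}
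Let Assumption~\ref{hyp} hold with $\lat^\bR=\lat^H$, and write $t_L=t_{L,1}$. For $L$ large, the first two bands of $H_L$ form a Dirac point. Its energy $E^D_L$ satisfies, uniformly in $k$ and for $j=1,2$,
\begin{equation}\label{eq:uniform}
\boxed{\mu_{j,L}(k)=E^D_L+(-1)^j\,t_L\,|\Omega(Lk)|\Big(1+O\big(e^{-\sqrt\mu\,(1-d_0)L+o(L)}\big)\Big).}
\end{equation}
In particular, its velocity satisfies $v_F\sim\frac{\sqrt3}2Lt_L$.
\end{theo}

\begin{rem}
Under the assumptions of~\cite{Caz}, comparing the two expansions of $\mu_{2,L}(0)-\mu_{1,L}(0)$ gives $|\theta_L|\sim t_L$. Hence the non-degeneracy assumption $|\theta_L|\ge c\,e^{-(1+\delta')\sqrt\mu\,d_0L}$ of~\cite{Caz} is satisfied for every $\delta'>0$.
\end{rem}

\subsection{Application: the periodic reduced Hartree--Fock model}
We take the model of~\cite{Caz} on $X_L=L\lat^H$, with two spin states. The periodic Coulomb kernel $W_L=L^{-1}W_1(\cdot/L)$ is defined by
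\[
\sqrt{-\Delta}\,W_L=2\pi\Big(\sum_{u\in L\lat}\delta_u-\frac1{|\Gamma_L|}\Big),\qquad \min W_L=0 .
\]
It satisfies $W_L(x)\le C/|x|$ on $\Gamma_L$. We write $*_L$ for the convolution on one cell, and $D_L(f,g)=\int_{\Gamma_L}f\,(g*_LW_L)$. The pseudo-potential $\Vpp\in L^p(\R^2)$ is real, radial and compactly supported, and the external potential is
\[
V_L^{\rm ext}=-W_L(\cdot-L\ba)-W_L(\cdot-2L\ba)+\sum_{r\in X_L}\Vpp(\cdot-r).
\]
A state is a periodic operator $0\le\gamma\le1$ with finite kinetic energy and with trace per cell $\trc\gamma=1$. Its total density is $n_\gamma(x)=2\gamma(x,x)$ and its energy is
\[
\mathcal E_L(\gamma)=2\,\trc(-\Delta\gamma)+\int_{\Gamma_L}V_L^{\rm ext}n_\gamma+\frac12D_L(n_\gamma,n_\gamma).
\]
We use the following known facts (\cite[Section 2.3]{Caz}, after~\cite{CLL,CDL}). There is a unique minimizer $\gamma_L$. With $n_L=n_{\gamma_L}$, it solves
\begin{equation}\label{eq:mf}
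\gamma_L=\one_{(-\infty,\epsilon_L]}(-\Delta+V_L),\qquad V_L=V_L^{\rm ext}+n_L*_LW_L ,
\end{equation}
where $\epsilon_L$ is the \emph{Fermi level}. By uniqueness, $n_L$ and $V_L$ have all the symmetries of $X_L$.

\begin{theo}[Dirac points for every $L$]\label{th:allL}
Let $\Vpp=0$. For every $L>0$, the first two bands of the mean-field operator $-\Delta+V_L$ form a Dirac point. Its energy $E_L^D$ is the maximum of the first band, and $\epsilon_L\le E^D_L$. Equality holds if and only if $\mu_{2,L}(k)\ge E^D_L$ for all $k$.
\end{theo}

Equality fails for small $L$ by~\cite[Appendix A]{Caz}. Some restriction on $\Vpp$ is necessary in Theorem~\ref{th:allL}; see the remark in Section~\ref{sec:allL}. For large $L$, none is needed. The atomic problem is to minimize
\[
\mathcal E(u)=\int_{\R^2}|\nabla u|^2+\int_{\R^2}\Big(\Vpp-\frac1{|x|}\Big)|u|^2+\frac12\iint\frac{|u(x)|^2|u(y)|^2}{|x-y|}\,dx\,dy
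\]
over $u\in H^1(\R^2)$ with $\|u\|_{L^2}\le1$. It has a unique non-negative minimizer $v$, which solves
\begin{equation}\label{eq:atom}
(-\Delta+V+\mu)v=0,\qquad V=\Vpp-|x|^{-1}+v^2*|x|^{-1},
\end{equation}
for some $\mu\ge0$. Below, $K_0,K_1$ and $I_0$ are the modified Bessel functions.

\begin{theo}[The Dirac semi-metal]\label{th:largeL}
Let $\Vpp\in L^p(\R^2)$ be any real, radial, compactly supported function.
\begin{enumerate}
\item We have $\mu>0$ and $\|v\|_{L^2}=1$. The limit $\alpha=\lim_{|x|\to\infty}v(x)/K_0(\sqrt\mu\,|x|)$ exists in $(0,\infty)$.
\item The potentials~\eqref{eq:mf} satisfy Assumption~\ref{hyp}. For $L$ large, the conclusions of Theorem~\ref{th:uniform} hold, $\epsilon_L=E^D_L$, and the Fermi surface consists of the vertices of the Brillouin zone.
\item As $L\to\infty$,
\[
\boxed{t_L\sim2\pi\alpha^2K_0\big(\sqrt{\mu/3}\,L\big),\qquad v_F\sim\sqrt3\,\pi\alpha^2\,L\,K_0\big(\sqrt{\mu/3}\,L\big).}
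\]
\end{enumerate}
\end{theo}

\section{Proof of Theorem~\ref{th:tb}}\label{sec:tb}

\subsection{Strategy of proof}
We remove from $V_L$ its negative part near every site. What remains is almost non-negative, so its Green function is positive and decays at the expected rate. We then restore the wells with the Birman--Schwinger principle. In this representation the hopping coefficient is the integral of a non-negative function, so no cancellation can occur.

\subsection{Notation and standard facts}\label{sec:notation}
The constants $c,C>0$ do not depend on $L$ or $k$, and we set $\nu=\sqrt\mu$. We use two classical facts~\cite{AS,Sim82} about a real potential $Y$ with $\sup_x\|Y\|_{L^p(B(x,1))}\le C_0$. The constants in them depend only on $C_0$ and $p$.
\begin{enumerate}[label=(F\arabic*)]
\item $Y$ is infinitesimally form-bounded with respect to $-\Delta$. Weak solutions of $(-\Delta+Y)\psi=0$ belong to $W^{2,p}_{\rm loc}\subset C^0$ and satisfy $|\psi(x)|\le C\|\psi\|_{L^2(B(x,1))}$. By Harnack's inequality, a non-negative solution on a connected open set is positive or identically zero. If it is defined on $\R^2$, then $\psi(x)\le e^{C(1+|x-y|)}\psi(y)$.
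\item If $Y\ge-\varepsilon$ and $\re E<-\varepsilon$, the kernel of $(-\Delta+Y-E)^{-1}$ is bounded in modulus by $\frac1{2\pi}K_0\big(\sqrt{-\re E-\varepsilon}\,|x-y|\big)$.
\end{enumerate}
Under Assumption~\ref{hyp}, the potentials $V_L$ obey such a bound uniformly for large $L$. We also need the following elementary lemma.

\begin{lemma}\label{lem:pert}
Let $A,B$ be bounded self-adjoint operators. Assume that $1$ is an eigenvalue of $A$ of multiplicity $N$, with projection $P$, and that the rest of the spectrum of $A$ lies below $1-c$. If $\|B\|\le c/4$, the $N$ largest eigenvalues of $A+B$ are those of $1+PBP$ on $\operatorname{Ran}P$, up to an error at most $4\|B\|^2/c$. The rest of the spectrum lies below $1-c/2$.
\end{lemma}
\begin{proof}
With $P^\perp=1-P$, we have $PBP^\perp+P^\perp BP\le\frac4c\|B\|^2P+\frac c4P^\perp$. The min-max principle then gives the upper bounds. The lower bounds follow by restriction to $\operatorname{Ran}P$.
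\end{proof}

\subsection{The mono-atomic operators}
By Assumption~\ref{hyp}(ii) and a diagonal argument, there are radii $R_L\to\infty$ with $R_L=o(L)$ such that
\[
\varepsilon_L:=\|V_L\one_{\dist(\cdot,X_L)\ge R_L}\|_{L^\infty}\to0 .
\]
For $r\in X_L$ we set $\mathsf B_r=B(r,R_L)$ and
\[
U_r=\max(-V_L,0)\,\one_{\mathsf B_r},\qquad U=\sum_{r\in X_L}U_r,\qquad h=-\Delta+V_L+U,\qquad h_r=h-U_r .
\]
The potential of $h$ is at least $-\varepsilon_L$. By symmetry, the operators $h_r$ are unitarily equivalent.

\begin{lemma}\label{lem:well}
For $L$ large, $E_L:=\inf\sigma(h_r)$ is a simple eigenvalue, and $E_L\to-\mu$. Let $\psi_r>0$ be the normalized eigenfunction. Then $\psi_{Lr_0}(Lr_0+\cdot)\to v$ in $H^1(\R^2)$, and $z_L:=\int U_r\psi_r^2$ has a positive limit. For some $c>0$, the second min-max value of $h-(1+c)U_r$ exceeds $-\mu+c$.
\end{lemma}
\begin{proof}
We move $Lr_0$ to the origin and write $V_-=\max(-V,0)$. In $L^p+L^\infty$, we have $V_L\one_{\mathsf B_0}\to V$ and $U_0\to V_-$. Moreover,
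\[
h_0\ge-\Delta+V_L\one_{\mathsf B_0}-\varepsilon_L ,
\]
and the forms of $h_0$ and $-\Delta+V_L\one_{\mathsf B_0}$ agree on functions supported in $\mathsf B_0$. The min-max values of $-\Delta+Y$ are continuous in $Y\in L^p+L^\infty$. Hence $E_L\to-\mu$. Also, the lower limit of the second min-max value of $h-(1+c)U_0$ is at least the second min-max value of $-\Delta+V-cV_-$. The latter exceeds $-\mu+2c$ for small $c$, because $-\mu$ is simple and isolated. It follows that $E_L$ is a simple eigenvalue. By the displayed inequality, $\psi_0$ is a minimizing sequence for $-\Delta+V$, so it converges to $v$ in $H^1$. Finally $z_L\to\int V_-v^2$, which is positive since $\mu>0$.
\end{proof}

\subsection{The Birman--Schwinger operator}
For $\re E<-\varepsilon_L$, let
\[
\cA_{rr'}(E)=U_r^{1/2}(h-E)^{-1}U_{r'}^{1/2},\qquad \phi_r=z_L^{-1/2}U_r^{1/2}\psi_r .
\]
Since $(h-E_L)^{-1}U_r\psi_r=\psi_r$, we have $\cA_{rr}(E_L)\phi_r=\phi_r$. By Lemma~\ref{lem:well} and the Birman--Schwinger principle, this eigenvalue is simple and the rest of the spectrum of $\cA_{rr}(E_L)$ lies in $[0,(1+c)^{-1}]$. The same identity gives
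\begin{equation}\label{eq:elements}
\langle\phi_r,\cA_{rr}'(E_L)\phi_r\rangle=\frac1{z_L},\qquad
\langle\phi_r,\cA_{rr'}(E_L)\phi_{r'}\rangle=\frac{t_{rr'}}{z_L},\qquad
\boxed{t_{rr'}=\int U_r\,\psi_r\,\psi_{r'}>0 .}
\end{equation}
The number $t_{rr'}$ is symmetric in $r,r'$ and invariant under the isometries of $X_L$. We define $t_{L,l}$ as its value on the pairs of $L\mathcal O_l$.

The operator $U^{1/2}(h(k)-E)^{-1}U^{1/2}$ is identified with the block matrix
\[
\cA(E,k)=\Big(\sum_{u\in L\lat}e^{ik\cdot u}\cA_{r,r'+u}(E)\,\tau_u\Big)_{r,r'\in L\bR}
\quad\text{on}\quad\bigoplus_{r\in L\bR}L^2(\mathsf B_r),
\]
where $\tau_uf=f(\cdot-u)$. For real $E$, let $\beta_1(E,k)\ge\beta_2(E,k)\ge\cdots$ be its eigenvalues. Since $H_L=h-U$, the Birman--Schwinger principle says that
\begin{equation}\label{eq:BS}
\beta_j(E,k)-1\quad\text{and}\quad E-\mu_{j,L}(k)\quad\text{have the same sign, or both vanish.}
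\end{equation}
We split $\cA(E,k)=\cD(E)+\cN(E,k)+\mathcal F(E,k)$ into the terms with $|r-r'-u|$ equal to $0$, equal to $d_0L$, and at least $d_1L$. By (F1), $\cD$ and its first two derivatives are uniformly bounded for $|E+\mu|\le\mu/2$. For $r\ne r'$ and complex $E$ with $|E-E_L|\le1/L$, we estimate the Hilbert--Schmidt norm with (F2) and $\|U_r\|_{L^1}\le CR_L^2$:
\begin{equation}\label{eq:offdiag}
\|\cA_{rr'}(E)\|\le CR_L^2\,K_0\big((\nu+o(1))(|r-r'|-2R_L)\big)\le e^{-(\nu-o(1))|r-r'|}.
\end{equation}
The $o(1)$ is uniform in $r,r'$. We sum over the lattice and use Cauchy's formula in $E$. This provides numbers
\[
\eta=e^{-\nu d_0L+o(L)},\qquad \eta_*=e^{-\nu d_*L+o(L)},\qquad \eta^2\le\eta_*\le\eta,
\]
such that, for $|E-E_L|\le1/(2L)$, real $k$ and $i,i'\in\{0,1\}$,
\begin{equation}\label{eq:NF}
\|\partial_E^i\nabla_k^{i'}\cN(E,k)\|\le\eta,\qquad\|\partial_E^i\nabla_k^{i'}\mathcal F(E,k)\|\le\eta_* .
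\end{equation}

\subsection{Size of the hopping coefficients}
Let $|r-r'|=d_0L$. The upper bound in~\eqref{eq:rate} follows from~\eqref{eq:elements} and~\eqref{eq:offdiag}. For the lower bound, Lemma~\ref{lem:well} and Harnack's inequality give $\psi_{r'}\ge e^{-CR_L}$ on $\partial\mathsf B_{r'}$. The annulus $R_L<|x-r'|<d_0L-R_L$ meets none of the balls $\mathsf B_s$. Therefore $(-\Delta+b^2)\psi_{r'}\ge0$ on it, where $b^2=\varepsilon_L-E_L\to\mu$. By the maximum principle, on this annulus,
\[
\psi_{r'}(x)\ge e^{-CR_L}\Big(K_0(b|x-r'|)-K_0\big(b(d_0L-R_L)\big)\Big).
\]
At the point of $[r',r]$ at distance $2R_L$ from $r$, the right side is $e^{-\nu d_0L+o(L)}$. Harnack's inequality then gives $\psi_{r'}\ge e^{-\nu d_0L-o(L)}$ on all of $\mathsf B_r$. Since $\int U_r\psi_r\ge z_L/\|\psi_r\|_{L^\infty}\ge c$, we obtain~\eqref{eq:rate}.

\subsection{Conclusion}
We apply Lemma~\ref{lem:pert} with $A=\cD(E_L)$ and $B=\cA(E,k)-A$. The projection $P$ is the one on the span of the $\phi_r$, $r\in L\bR$. Write $\Lambda_j=\lambda_j(-\sum_lt_{L,l}B_l(Lk))$, which is $O(\eta)$. By~\eqref{eq:elements} and~\eqref{eq:NF}, for $j\le N$ and $|E-E_L|\le1/(2L)$,
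\[
\beta_j(E,k)=1+z_L^{-1}(E-E_L-\Lambda_j)+O\big(|E-E_L|^2+\eta_*\big).
\]
Taking $E=E_L+\Lambda_j\pm C\eta_*$ with $C$ large, we deduce~\eqref{eq:tb} from~\eqref{eq:BS}. Finally, let $E=E_L+c'$ with $c'>0$ small and fixed. By (F2) the off-diagonal terms still tend to zero, so $\|B\|\le Cc'+o(1)$. Hence $\beta_{N+1}(E,k)<1$, that is, $\mu_{N+1,L}(k)>E_L+c'$. \qed

\section{Proof of Theorem~\ref{th:honey}}\label{sec:honey}

\subsection{Symmetries}
Let $\omega=e^{2\pi i/3}$, so that $e^{i\bK\cdot\bu_1}=\omega$ and $e^{i\bK\cdot\bu_2}=\bar\omega$. Let $M_c$ be the rotation by $2\pi/3$ about the point $c$, and $M=M_0$. Since $M\bK-\bK\in\lat^*$, composition with $M$ preserves $L^2_\bK$. Hence
\[
L^2_\bK=\cH_0\oplus\cH_1\oplus\cH_2,\qquad\cH_j=\{\psi\in L^2_\bK:\ \psi\circ M=\omega^j\psi\},
\]
and each $\cH_j$ reduces $H(\bK)$. From $M_{j\ba}x=Mx+j\bu_2$ we get $\psi\circ M_{j\ba}=\omega^{-j}\psi\circ M$ on $L^2_\bK$. This has two consequences. First, $\cH_j$ consists of the functions invariant under $M_{j\ba}$, and these are invariant under $M_c$ for all $c\in j\ba+\lat$. Second,
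\begin{equation}\label{eq:vanish}
\text{continuous functions of $\cH_0$ vanish on $\lat^H$.}
\end{equation}
We also use the two reflections $\sigma(x)=(x_1,-x_2)$ and $\tau(x)=(\sqrt3-x_1,x_2)$, which preserve $V$. The antiunitary involution $J\psi=\overline{\psi\circ\sigma}$ commutes with $H(\bK)$ and preserves each $\cH_j$. The reflection $\tau$ exchanges $\ba$ and $2\ba$. The map $\psi\mapsto\psi\circ\tau$ commutes with $H(\bK)$ and $J$, and exchanges $\cH_1$ and $\cH_2$.

\subsection{Reduction to a triangle}
\begin{prop}\label{prop:triangle}
The lowest eigenvalue of $H(\bK)$ in $\cH_j$ is simple and equals the lowest Dirichlet eigenvalue of $-\Delta+V$ on $T_j$. It has a normalized eigenfunction $\Phi_j$ such that $J\Phi_j=\Phi_j$ and $\im\Phi_j>0$ on $T_j$. Moreover, $\im\Phi_j$ vanishes only on a countable union of lines.
\end{prop}
\begin{proof}
Every eigenspace in $\cH_j$ is the complexification of its $J$-invariant part. Let $\psi=J\psi$ be an eigenfunction in $\cH_j$. Then $\im\psi$ is odd under $\sigma$, the reflection in the base of $T_j$. It is also invariant under the rotation about the center of $T_j$. It is therefore odd under the reflections in all three sides, and its restriction to $T_j$ solves the Dirichlet eigenvalue equation. If this restriction were zero, $\im\psi$ would vanish everywhere, because the reflected copies of $T_j$ tile the plane. But the only real function in $L^2_\bK$ is $0$. So $\psi\mapsto\im\psi|_{T_j}$ maps the $J$-invariant eigenfunctions injectively to Dirichlet eigenfunctions with the same eigenvalue.

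The Dirichlet ground state $w>0$ is simple. It only remains to show that its eigenvalue occurs in $\cH_j$. By simplicity, $w$ is invariant under $M_{j\ba+\bu_1}$. We extend $w$ to the plane by odd reflections. These reflections preserve $V$, so the extension is a weak solution on $\R^2$, as one sees by antisymmetrizing the test function. The extension is invariant under $M_{j\ba+\bu_1}$, and also under $M_{j\ba}$, which is a product of two of the reflections. It is thus invariant under the translations by $\bu_1-M\bu_1=3\ba$ and by $3M\ba$. These two vectors generate the sublattice $\{u\in\lat:e^{i\bK\cdot u}=1\}$, of index $3$. Consequently
\[
w=w_0+w_++\overline{w_+},\qquad w_0\in L^2_0,\quad w_+\in L^2_\bK .
\]
Each term solves the equation and is invariant under $M_{j\ba}$. If $w_+$ were zero, $w$ would be $\lat$-periodic, which contradicts $w(j\ba)=0<w(j\ba+\bu_1)$. Hence $w_+$ is an eigenfunction in $\cH_j$.
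\end{proof}

We may take $\Phi_2=\Phi_1\circ\tau$. The lowest eigenvalues in $\cH_0,\cH_1,\cH_2$ are then $\lambda_\circ,\lambda_\bullet,\lambda_\bullet$. So $\mu_1(\bK)=\min(\lambda_\circ,\lambda_\bullet)$, and this eigenvalue has multiplicity exactly two if and only if $\lambda_\bullet<\lambda_\circ$. Note also that $\Phi_j$ is real on the horizontal axis, where quasi-periodicity gives
\begin{equation}\label{eq:shift}
\im\Phi_j(x+\bu_1)=\tfrac{\sqrt3}2\,\Phi_j(x).
\end{equation}

\subsection{The top of the first band}
We prove (i) by constructing a trial function for each $k$. Fix $j\in\{0,1\}$, and write $\Phi=\Phi_j$, $c=j\ba$, and $\lambda$ for the eigenvalue of $\Phi$. The hexagon $c+\Gamma$ is the union of six equilateral triangles with common vertex $c$, each facing one nearest neighbor of $c$ in $c+\lat$. Let $\mathsf T\subset T_j$ be the one facing $c+\bu_1$. Its vertices are $c$, $c+\ba$ and $c+(d_0/2,1/2)$.

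By its symmetries, $\Phi$ is changed into $\overline\Phi$ by the reflections in the three lines through $c$ that make angles $0,\pi/3,2\pi/3$ with the horizontal. So $\Phi$ is real on the two sides of $\mathsf T$ that contain $c$. The reflection in the third side is the last of these reflections followed by the translation by $\bu_1$. On that side we thus have $\Phi=\omega\overline\Phi$, that is, $\Phi\in e^{i\pi/3}\R$. Write
\[
\Phi=f+e^{i\pi/3}g\quad\text{on }\mathsf T,\qquad f,g\ \text{real}.
\]
Then $g$ vanishes on the sides that contain $c$, and $f$ vanishes on the third side. We extend $f$ and $g$ to the plane by even reflections in the sides of $\mathsf T$. These reflections preserve $V$, and the extensions are $\lat$-periodic. For $k\in\R^2$ we define
\[
F_k=e^{ik\cdot u}f,\qquad G_k=(e^{ik\cdot u}+e^{ik\cdot u'})\,g
\]
on the triangle of $c+u+\Gamma$ that faces $c+u'$. By the vanishing properties of $f$ and $g$, both functions are continuous and belong to $H^1_{\rm loc}\cap L^2_k$. The functions $F_\bK$ and $G_\bK$ are in $\cH_j$ and are $J$-invariant. Since $1+\omega=e^{i\pi/3}$, we have $\Phi=F_\bK+G_\bK$ on $\mathsf T$, and hence everywhere.

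Let $q(f,g)=\int_{\mathsf T}\nabla f\cdot\nabla g+(V-\lambda)fg$. Testing the equation of $\Phi$ against $F_\bK$ and $G_\bK$ on the cell $c+\Gamma$ gives
\[
6q(f,f)+3q(f,g)=0,\qquad 6q(g,g)+3q(f,g)=0 .
\]
Thus $q(f,f)=q(g,g)=:e$ and $q(f,g)=-2e$. The function $G_\bK$ is non-zero, because $g>0$ inside $\mathsf T$. It is not a multiple of $\Phi$, because $G_\bK(c)=0$ while $\Phi(c)>0$ by~\eqref{eq:shift}. Since $\lambda$ is the simple lowest eigenvalue in $\cH_j$, we get $6e=\langle G_\bK,(H(\bK)-\lambda)G_\bK\rangle>0$. Summing over the six shortest vectors $u'\in\lat$, we find
\begin{align*}
\langle F_k+G_k,(H(k)-\lambda)(F_k+G_k)\rangle
&=e\sum_{u'}\Big(1-4\re(1+e^{ik\cdot u'})+|1+e^{ik\cdot u'}|^2\Big)\\
&=-e\sum_{u'}\big(1+2\cos(k\cdot u')\big)=-2e\,|\Omega(k)|^2 .
\end{align*}
Hence $\mu_1(k)<\lambda$ whenever $\Omega(k)\neq0$. This holds for $\lambda=\lambda_\circ$ and for $\lambda=\lambda_\bullet$, which proves (i).

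\subsection{Positivity of the Fermi velocity}
Let $S=(\ba,2\ba)$ be the open horizontal bond, and set
\begin{equation}\label{eq:vF}
\boxed{v_F:=3\int_S\Phi_2\;\partial_2\im\Phi_1\;dx_1 .}
\end{equation}
The normal derivative is the trace of a $W^{1,p}_{\rm loc}$ function.

\paragraph{First step.} We show that $v_F>0$. The segment $S+\bu_1$ lies in $T_1$, so $\Phi_1>0$ on $S$ by~\eqref{eq:shift}. Since $\tau(S)=S$, we also have $\Phi_2>0$ on $S$. Next, $S$ is part of the base of $T_1$, so $\partial_2\im\Phi_1\ge0$ almost everywhere on $S$. If this trace were zero, $\one_{x_2>0}\im\Phi_1$ would be a non-negative weak solution in a small disc centered on $S$. It would vanish on exactly one half of the disc, which contradicts Harnack's inequality.

\paragraph{Second step.} We show that
\begin{equation}\label{eq:matrix}
\langle\Phi_1,-2i\kappa\cdot\nabla\Phi_2\rangle=v_F(\kappa_2-i\kappa_1),\qquad\kappa\in\R^2 .
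\end{equation}
The field $\mathbf j=\overline{\Phi_1}\nabla\Phi_2-\Phi_2\nabla\overline{\Phi_1}$ is periodic. It is divergence-free because $\Phi_1$ and $\Phi_2$ have the same eigenvalue. It belongs to $W^{1,p}_{\rm loc}$ because $W^{2,p}_{\rm loc}\subset W^{1,2p}_{\rm loc}$. Hence $\mathbf j=(-\partial_2\Psi,\partial_1\Psi)$ with
\[
\Psi(x)=b\cdot x+\Psi_0(x),\qquad b\in\mathbb C^2,
\]
where $\Psi_0\in W^{2,p}_{\rm loc}$ is periodic with mean zero. From $\Phi_j\circ M=\omega^j\Phi_j$ we get $M^{-1}\mathbf j(Mx)=\omega\,\mathbf j(x)$. So $\Psi\circ M-\omega\Psi$ is constant. Separating the linear and periodic parts, we obtain $b=b_1(1,i)$ and $\Psi_0\circ M=\omega\Psi_0$. As $M\ba-\ba\in\lat$, the last identity forces $\Psi_0(\ba)=\Psi_0(2\ba)=0$. The mean of $\mathbf j$ is therefore determined by its flux through one bond:
\[
b_1d_0=\Psi(2\ba)-\Psi(\ba)=\int_S\mathbf j_2\,dx_1
=i\int_S\big(\Phi_1\,\partial_2\im\Phi_2+\Phi_2\,\partial_2\im\Phi_1\big)dx_1=\frac{2i}3v_F .
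\]
Here we used that $\re\Phi_j$ is even and $\im\Phi_j$ is odd in $x_2$, and that $\tau$ exchanges the last two terms. Finally,
\[
2\langle\Phi_1,\nabla\Phi_2\rangle=\int_\Gamma\mathbf j=|\Gamma|\,b_1(-i,1)=iv_F(-i,1),
\]
since $|\Gamma|/d_0=3/2$. This is~\eqref{eq:matrix}.

\paragraph{Third step.} Assume $\lambda_\bullet<\lambda_\circ$. The operator $H(\bK+\kappa)$ is unitarily equivalent to $H(\bK)-2i\kappa\cdot\nabla+|\kappa|^2$. The vectors $\langle\Phi_j,\nabla\Phi_j\rangle$ are fixed by $M$, so they vanish. By~\eqref{eq:matrix}, the compression of $-2i\kappa\cdot\nabla$ to the span of $\Phi_1,\Phi_2$ has the eigenvalues $\pm v_F|\kappa|$. First order perturbation theory for an isolated double eigenvalue~\cite[Chapter VII]{Kato} gives $\mu_j(\bK+\kappa)=\lambda_\bullet+(-1)^jv_F|\kappa|+O(|\kappa|^2)$ for $j=1,2$. If instead $\lambda_\bullet\ge\lambda_\circ$, the multiplicity of $\mu_1(\bK)$ is one or three. This proves (ii).

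\subsection{Ordering of the two triangles}
We prove (iii). Suppose that $\lambda_\circ\le\lambda_\bullet$, so that $\Phi_0$ is a ground state of $H(\bK)$. The density $\varrho=|\Phi_0|^2$ is periodic and continuous. Every translate of $\Phi_0$ belongs to $L^2_\bK$ and has the same norm and kinetic energy as $\Phi_0$. Therefore
\[
\int_\Gamma V(x)\,\varrho(x-y)\,dx\ge\int_\Gamma V(x)\,\varrho(x)\,dx\qquad\text{for all }y\in\R^2 .
\]
The Poisson semigroup $\mathcal P_s=e^{-s\sqrt{-\Delta}}$ is a convolution with a probability measure. Averaging the inequality against this measure, we get
\[
0\le\frac1s\int_\Gamma V\,(\mathcal P_s\varrho-\varrho)
=\frac1s\int_0^s\Big(Z\,\mathcal P_{s'}\varrho(\ba)+Z\,\mathcal P_{s'}\varrho(2\ba)-\int_\Gamma n\,\mathcal P_{s'}\varrho\Big)ds' .
\]
As $s\to0$, $\mathcal P_s\varrho\to\varrho$ uniformly. By~\eqref{eq:vanish}, $\varrho(\ba)=\varrho(2\ba)=0$, and we are left with $\int_\Gamma n\varrho\le0$. But $\varrho>0$ almost everywhere by Proposition~\ref{prop:triangle}, and $\int_\Gamma n=2Z>0$ because $\sqrt{-\Delta}\,V$ has mean zero. This contradiction ends the proof of Theorem~\ref{th:honey}. \qed

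\section{Proof of Theorem~\ref{th:uniform}}\label{sec:uniform}

\paragraph{First step.} The triangle $LT_1$ is centered on a site. Compactly supported trial functions show that its lowest Dirichlet eigenvalue $E^D_L$ is at most $-\mu+o(1)$. By Proposition~\ref{prop:triangle}, $E^D_L$ is an eigenvalue of $H_L(\bK/L)$ of multiplicity at least two. Since $\mu_{3,L}\ge-\mu+c$ by Theorem~\ref{th:tb}, it is the lowest eigenvalue and is exactly double. By Theorem~\ref{th:honey}, the first two bands form a Dirac point. By~\eqref{eq:tb}, $E^D_L=E_L+O(\eta_*)$.

\paragraph{Second step.} We repeat the end of Section~\ref{sec:tb}, now perturbing around $A=\cA(E^D_L,\bK/L)$. By~\eqref{eq:BS}, the top eigenvalue of $A$ is $1$ and is double. Since $\|A-\cD(E_L)\|=O(\eta)$, it is uniformly isolated, and its projection $P'$ satisfies $\|P'-P\|=O(\eta)$.

By periodicity and the symmetry $k\mapsto-k$, we may assume that $\bK$ is the zero of $\Omega$ closest to $Lk$. Then $\delta:=|Lk-\bK|\le C|\Omega(Lk)|$. Let $j\in\{1,2\}$, $E=\mu_{j,L}(k)$ and $e=E-E^D_L=O(\eta)$. By~\eqref{eq:NF}, the operator $B=\cA(E,k)-A$ satisfies $\|B\|\le C(|e|+\eta\delta)$ and
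\[
B=e\,\cD'(E_L)+\cN(E_L,k)-\cN(E_L,\bK/L)+O\big(\eta|e|+\eta_*\delta\big).
\]
A unitary of the form $1+O(\eta)$ maps $\operatorname{Ran}P$ onto $\operatorname{Ran}P'$. So the compressions of $B$ to these two spaces have the same eigenvalues up to $O(\eta\|B\|)$. Lemma~\ref{lem:pert}, formula~\eqref{eq:elements} and $B_1(\bK)=0$ now give
\[
1=\beta_j(E,k)=1+z_L^{-1}\big(e-(-1)^jt_L|\Omega(Lk)|\big)+O\big(\eta|e|+\eta_*\delta\big).
\]
Thus $e=(-1)^jt_L|\Omega(Lk)|+O(\eta_*|\Omega(Lk)|)$. With~\eqref{eq:rate} and $d_*=1$, this is~\eqref{eq:uniform}. Letting $k\to\bK/L$ gives the asymptotics of $v_F$. \qed

\section{Proof of Theorems~\ref{th:allL} and~\ref{th:largeL}}\label{sec:rhf}

\subsection{Arbitrary lattice constant}\label{sec:allL}
\begin{proof}[Proof of Theorem~\ref{th:allL}]
Since $W_L\in L^p_{\rm loc}$ and $n_L\in L^1_{\rm loc}$, the function $L^2V_L(L\,\cdot)$ is a honeycomb potential. By neutrality,
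\[
\sqrt{-\Delta}\,V_L=2\pi\Big(n_L-\sum_{r\in X_L}\delta_r\Big).
\]
Theorem~\ref{th:honey} applies after dilation. It gives the Dirac point and shows that $E^D_L=\max\mu_{1,L}$.

Let $\mathcal I(E)$ be the average over the Brillouin zone of $\#\{j:\mu_{j,L}(k)\le E\}$. By~\eqref{eq:mf}, $\mathcal I(\epsilon_L)=1$. If $E>E^D_L$, the whole first band and an open part of the second lie below $E$, so $\mathcal I(E)>1$. Hence $\epsilon_L\le E^D_L$. If $\mu_{2,L}\ge E^D_L$ everywhere, then $\mathcal I(E)<1$ for $E<E^D_L$, so $\epsilon_L=E^D_L$. Otherwise $\mathcal I(E^D_L)>1$, so $\epsilon_L<E^D_L$.
\end{proof}

\begin{rem}
Theorem~\ref{th:allL} is false for some repulsive pseudo-potentials. Let $w\ge0$ be a non-zero smooth radial function with very small support, and $w^H=\sum_{r\in\lat^H}w(\cdot-r)$. For the zero potential, $\lambda_\circ=\lambda_\bullet$. Since $\Phi_0$ vanishes on the sites and $\Phi_1(\ba)\ne0$, first order perturbation theory gives $\lambda_\circ<\lambda_\bullet$ for $-\Delta+sw^H$ with $s>0$ small. Fix such an $s$ and take $\Vpp=sL^{-2}w(\cdot/L)$. Then $\|L^2V_L(L\,\cdot)-sw^H\|_{L^p(\Gamma)}\le4L\|W_1\|_{L^p(\Gamma)}$. For small $L$ the inequality $\lambda_\circ<\lambda_\bullet$ persists, and the first two bands do not touch at the vertices.
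\end{rem}

\subsection{The reference model}
We first recall the standard part of the atomic theory; see~\cite[Section VII]{Lieb}. On the set $\|u\|_{L^2}\le1$, the functional $\mathcal E$ is coercive and weakly lower semi-continuous in $H^1$. For $u\ge0$ it is strictly convex in $u^2$. Its infimum is negative, as a small multiple of a widely dilated function supported in an annulus shows. So there is a unique minimizer $v\ge0$, which is non-zero and radial. It solves~\eqref{eq:atom} with $\mu\ge0$, and $\mu=0$ if $\|v\|_{L^2}<1$. By (F1), $v$ is continuous and positive.

\begin{proof}[Proof of Theorem~\ref{th:largeL}(i)]
Suppose that $\mu=0$. Let $\zeta\in C_c^\infty(\R^2)$ be radial and non-increasing, equal to $1$ near $0$, and let $\zeta_R=\zeta(\cdot/R)$. The function $\Theta=\zeta_R^2*|x|^{-1}$ is a convolution of two symmetric decreasing functions, so it is maximal at the origin. Hence
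\[
\int(V-\Vpp)\,\zeta_R^2=\int v^2\,\Theta-\Theta(0)\le0 .
\]
Testing~\eqref{eq:atom} against $\zeta_R^2/v$ gives
\[
\int\zeta_R^2|\nabla\log v|^2=2\int\zeta_R\nabla\zeta_R\cdot\nabla\log v+\int V\zeta_R^2
\le\frac12\int\zeta_R^2|\nabla\log v|^2+2\int|\nabla\zeta|^2+\|\Vpp\|_{L^1}.
\]
Letting $R\to\infty$, we find $\nabla\log v\in L^2(\R^2)$. As $v$ is radial, the Cauchy--Schwarz inequality yields $v(x)\ge c\,e^{-C\sqrt{\log|x|}}$ for $|x|\ge1$. This contradicts $v\in L^2(\R^2)$. So $\mu>0$ and $\|v\|_{L^2}=1$.

The potential $V$ tends to zero at infinity, so $v$ and $\nabla v$ decay exponentially. Expanding $|x-y|^{-1}$ for $|y|\le|x|/2$, and using that $v$ is radial and normalized, we obtain
\begin{equation}\label{eq:tail}
V(x)=\frac1{4|x|^3}\int|y|^2v(y)^2\,dy+O(|x|^{-4}).
\end{equation}
In the radial variable $s$, the function $y=\sqrt s\,v$ solves $y''=(\mu+V-\frac1{4s^2})y$, and $V-\frac1{4s^2}$ is integrable at infinity. By asymptotic integration~\cite[Chapter XI]{Har}, $e^{\nu s}y$ has a positive finite limit and $y'/y\to-\nu$. This gives the existence of $\alpha$.
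\end{proof}

We shall need a formula for $\alpha$. The circular average of $e^{\nu x_1}$ is $I_0(\nu|x|)$, and $I_0(z)K_0(z)\sim1/(2z)$ at infinity. Green's formula on large discs therefore gives
\begin{equation}\label{eq:alpha}
-\int e^{\nu x_1}Vv=\int I_0(\nu|x|)\,(-\Delta+\mu)v
=\lim_{s\to\infty}2\pi s\big(\nu I_0'(\nu s)v(s)-I_0(\nu s)v'(s)\big)=2\pi\alpha .
\end{equation}

\subsection{Convergence of the periodic model to the reference model}
For $r\in X_L$, write $v_r=v(\cdot-r)$ and $V_r=V(\cdot-r)$. Let $n^0=\sum_rv_r^2$ and $V^0=\sum_rV_r$. The second series converges by~\eqref{eq:tail}. The next proposition is a quantitative form of the convergence proved in~\cite[Section 5]{Caz}, and uses a similar localization.

\begin{prop}\label{prop:conv}
For $L$ large, $\|V_L-V^0\|_{L^\infty(\R^2)}\le CL^{-3/2}$.
\end{prop}
\begin{proof}
\emph{First step.} The function $V-\Vpp$ is integrable, with Fourier transform
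\[
\int(V-\Vpp)e^{-i\xi\cdot x}dx=\frac{2\pi}{|\xi|}\Big(\int v^2e^{-i\xi\cdot x}dx-1\Big).
\]
This tends to $0$ as $\xi\to0$, because $v$ is radial. Comparing Fourier coefficients, we get $V^0=V_L^{\rm ext}+n^0*_LW_L$. Consequently, for every state $\gamma$,
\[
\mathcal E_L(\gamma)=2\,\trc\big((-\Delta+V^0)\gamma\big)+\tfrac12D_L(n_\gamma-n^0,n_\gamma-n^0)-\tfrac12D_L(n^0,n^0),
\]
and the middle term is non-negative.

We move one site to the origin. Its Voronoi cell $\mathcal C$ is an equilateral triangle with inradius $d_0L/2$, and two such triangles form a period cell. By~\eqref{eq:tail}, $|V^0-V|\le CL^{-3}$ on $\mathcal C$. Choose a smooth radial partition $\chi^2+\tilde\chi^2=1$ with gradients $O(1/L)$, where $0\le\chi\le1$, $\chi=1$ on $B(0,d_0L/8)$ and $\chi=0$ outside $B(0,d_0L/4)$. As a trial state, we take half the projection on the span of the translates of $\chi v$ to all sites. For this state, the first term above is $-2\mu+O(L^{-3})$ and the middle term is exponentially small. By minimality,
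\[
\trc\big((-\Delta+V^0+\mu)\gamma_L\big)\le CL^{-3}.
\]
Let $w=\sqrt{n_L}$. By symmetry, $\int_{\mathcal C}w^2=1$. The periodic Hoffmann-Ostenhof inequality $\int_{\Gamma_L}|\nabla w|^2\le2\,\trc(-\Delta\gamma_L)$, see~\cite{CLL}, then gives
\[
Q(w):=\int_{\mathcal C}|\nabla w|^2+(V+\mu)w^2\le CL^{-3}.
\]

\emph{Second step.} Let $b=\langle v,\chi w\rangle\in[0,1]$. Since $-\mu$ is the simple and isolated lowest eigenvalue of $-\Delta+V$, we have $Q(\chi w)\ge c\|\chi w-bv\|^2_{H^1(\R^2)}$. Since $V$ tends to zero, we have $Q(\tilde\chi w)\ge c\|\tilde\chi w\|_{H^1(\mathcal C)}^2$. We use the identity
\[
w-bv=\chi(\chi w-bv)+\tilde\chi\,(\tilde\chi w)-b(1-\chi)v,
\]
the IMS formula, and the fact that $v$ is exponentially small where $\chi\ne1$. They give
\[
\|w-bv\|_{H^1(\mathcal C)}^2\le CQ(w)+CL^{-2}\|w-bv\|^2_{L^2(\mathcal C)}+Ce^{-cL}.
\]
For large $L$, the left side is thus $O(L^{-3})$. The normalization of $w$ gives $b=1+O(L^{-3/2})$, so $\|w-v\|_{H^1(\mathcal C)}=O(L^{-3/2})$. The Sobolev inequality on $\mathcal C$ holds with a constant independent of $L\ge1$. Hence $n_L-n^0$ is $O(L^{-3/2})$ in $L^1(\Gamma_L)$ and in $L^3(\Gamma_L)$. To conclude, we write $V_L-V^0=(n_L-n^0)*_LW_L$ and use $W_L\le C|x|^{-1}\in L^{3/2}+L^\infty$.
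\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:largeL}(ii)]
Assumption~\ref{hyp} follows from part (i), from~\eqref{eq:tail} and from Proposition~\ref{prop:conv}. By~\eqref{eq:uniform}, for large $L$ we have $\mu_{1,L}(k)<E^D_L<\mu_{2,L}(k)$ whenever $\Omega(Lk)\ne0$. The third band lies strictly above $E^D_L$. The counting argument of Section~\ref{sec:allL} then gives $\epsilon_L=E^D_L$.
\end{proof}

\subsection{Asymptotics of the Fermi velocity}
\begin{proof}[Proof of Theorem~\ref{th:largeL}(iii)]
We use the construction of Section~\ref{sec:tb} with $R_L=\sqrt L$. By~\eqref{eq:uniform}, another choice of $R_L$ only changes $t_L$ by a factor $1+o(1)$. By Proposition~\ref{prop:conv} and~\eqref{eq:tail},
\begin{equation}\label{eq:super}
V_L=\sum_{s\in X_L}V_s\one_{\mathsf B_s}+O(L^{-3/2}),\qquad V_r=V_r\one_{\mathsf B_r}+O(L^{-3/2}),
\end{equation}
with remainders in $L^\infty(\R^2)$. So $h_r\ge-\Delta+V_r-CL^{-3/2}$. Testing $h_r$ with $v_r$ cut off to $\mathsf B_r$ gives the matching upper bound, and $E_L=-\mu+O(L^{-3/2})$. As $v$ is radial, Lemma~\ref{lem:well} gives $\psi_r(r+\cdot)\to v$ in $H^1$ for every site $r$.

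\paragraph{First step.} We establish pointwise bounds. By~\eqref{eq:tail}, $V\ge0$ outside a fixed ball $B(0,R_0)$. Outside $B(r,R_0)$, the potential of $h_r$ is therefore at least $-CL^{-3/2}$. There we have $(-\Delta+\nu_L^2)\psi_r\le0$ with $\nu_L=\nu-C'L^{-3/2}$. By (F1), $\psi_r$ is uniformly bounded and tends to zero at infinity. The maximum principle then shows that
\[
\psi_r(x)+v_r(x)\le Cg(x-r),\qquad g(x)=(1+|x|)^{-1/2}e^{-\nu_L|x|}.
\]
Fix neighbors $r,r'$ and set $\ell=d_0L$ and $k_L=K_0(\nu\ell)$. Note that $(\nu-\nu_L)\ell\to0$. The product $\Pi(x)=g(x-r)g(x-r')$ satisfies
\begin{equation}\label{eq:Pi}
\int_{\R^2}\Pi\le CLk_L,\qquad\sup_{\mathsf B_r\cup\mathsf B_{r'}}\Pi\le Ck_L,\qquad\sum_{s\ne r,r'}\sup_{\mathsf B_s}\Pi=o(k_L).
\end{equation}
The first bound follows from $g\le CK_0(\nu_L|\cdot|)$ and the identity
\[
\big(K_0(\nu_L|\cdot|)*K_0(\nu_L|\cdot|)\big)(x)=\frac{\pi|x|}{\nu_L}K_1(\nu_L|x|),
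\]
obtained by differentiating the free resolvent in the energy. The second follows from the triangle inequality. The third holds because $|s-r|+|s-r'|\ge2\ell$.

\paragraph{Second step.} We replace $\psi_r$ by $v_r$ in $t_L=\int U_r\psi_r\psi_{r'}$. We have $U_r\le|V_r|\one_{B(r,R_0)}+CL^{-3/2}$. By~\eqref{eq:Pi}, the second term contributes $O(L^{-1/2}k_L)$. On $B(r,R_0)$ we have $\psi_{r'}\le Ck_L$, and $\psi_r-v_r\to0$ in $H^1$. Hence
\[
t_L=\int U_r\,v_r\,\psi_{r'}+o(k_L).
\]
Next, we pair the equation of $\psi_{r'}$ with $v_r$ and use~\eqref{eq:atom}:
\[
\int v_r\,\big(V_L+U-U_{r'}-V_r-E_L-\mu\big)\,\psi_{r'}=0 .
\]
By~\eqref{eq:super}, the bracket equals
\[
U_r+V_{r'}\one_{\mathsf B_{r'}}+\sum_{s\ne r,r'}\big(V_s\one_{\mathsf B_s}+U_s\big)+O(L^{-3/2}).
\]
The functions $V_s$ and $U_s$ are bounded in $L^1(\R^2)$. By~\eqref{eq:Pi}, the last two terms contribute $o(k_L)$, so
\[
t_L=-\int_{\mathsf B_{r'}}v_r\,V_{r'}\,\psi_{r'}+o(k_L).
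\]

\paragraph{Third step.} Choose coordinates in which $r'=0$ and $r=(\ell,0)$. Then $v_r(x)/k_L\to\alpha e^{\nu x_1}$ pointwise, and $\psi_{r'}\to v$ in $H^1$. By~\eqref{eq:Pi}, the last integrand divided by $k_L$ is dominated by $C|V|\in L^1(\R^2)$. Dominated convergence and~\eqref{eq:alpha} give
\[
\lim_{L\to\infty}\frac{t_L}{k_L}=-\alpha\int e^{\nu x_1}Vv=2\pi\alpha^2 .
\]
Since $\nu\ell=\sqrt{\mu/3}\,L$ and $v_F\sim\frac{\sqrt3}2Lt_L$, the proof of Theorem~\ref{th:largeL} is complete.
\end{proof}

\end{document}
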